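\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=2em,itemsep=0pt,topsep=3pt}

\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\allowdisplaybreaks

\title[Sharp geometry of dilations]{The sharp geometry of dilations of Banach space operator-valued measures}
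\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which geometric properties of a Banach space pass to dilations of its operator-valued measures. Freeman, Hu, Liu and Shen proved that reflexivity and the absence of $\ell_1$ or $c_0$ can be preserved when the measure has a cyclic dilation. We replace cyclicity by their much weaker localization property, which is also necessary in the reflexive case. We then find the exact quantitative form of their theorem. For finitely generated measures, type $p$ and cotype $q$ of the underlying space guarantee a dilation of type $r$ and cotype $s$ if and only if $p'/r'+q/s\leq1$ or $p=q=2$. For arbitrary measures, the same inequality is necessary and sufficient for upper and lower estimates, with no exceptional case. Superreflexivity and cotype are preserved for finitely generated measures, whereas type and the UMD property are not. In particular, for $1<p<\infty$ and $p\neq2$, the space $L_p$ has an unconditional Schauder frame with no UMD dilation.
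\end{abstract}

\maketitle

\section{Introduction}

A dilation represents an operator-valued measure as the compression of a projection-valued one, and a frame as the compression of a basis. Its usefulness depends on the geometry of the larger space. Naimark's theorem keeps a positive measure within the class of Hilbert spaces. For measures on Banach spaces, Han, Larson, Liu and Liu~\cite{HLLL} showed that some dilation always exists, and Han, Larson and Liu~\cite{HLL} showed that bounded $p$-variation can be retained. Tselishchev~\cite{Ts} proved that every unconditional Schauder frame of a Hilbert space has a Hilbertian dilation, and noted that bounded rank can replace rank one.

Throughout, $X$ is a real Banach space, and an \emph{OVM} is a strongly countably additive map $\mu\colon\Sigma\to\mathcal B(X)$ on a measurable space $(\Omega,\Sigma)$ with $\mu(\Omega)=I_X$. A \emph{PVM} is a multiplicative OVM. A \emph{dilation} $(Z,P,S,T)$ of $\mu$ is given by a PVM $P$ on a Banach space $Z$ and bounded operators $T\colon X\to Z$, $S\colon Z\to X$ with
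\[
\mu(E)=SP(E)T\qquad(E\in\Sigma).
\]
We often refer to it simply as $Z$. It is \emph{$d$-generated} if there are $g_1,\dots,g_d\in Z$ such that the vectors $P(E)g_k$ span a dense subspace, and \emph{cyclic} if $d=1$. An unconditional Schauder frame $(x_n,f_n)$ induces the OVM with atoms $x_n\otimes f_n$, which has a cyclic dilation~\cite[Proposition~5.4]{FHLS}. By a dilation of the frame we mean any dilation of this OVM.

Our starting point is a theorem of Freeman, Hu, Liu and Shen~\cite[Theorem~4.12]{FHLS}. If $\mu$ has a cyclic dilation and $X$ is reflexive, or contains no $\ell_1$, or contains no $c_0$, then $\mu$ has a cyclic dilation with the same property. Their proof relies on the lattice structure of cyclic spaces. For a different purpose they introduced a localization property (L), recalled in Section~\ref{sec:loc}. It holds for every finitely generated PVM, for every PVM on a reflexive space, and for further examples of infinite multiplicity. Our first result shows that (L) is the right hypothesis for their dilation theorem.

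\begin{maintheorem}[Theorem~\ref{thm:loc}]\label{A}
Suppose that an OVM $\mu$ on $X$ has a dilation satisfying \textup{(L)}. Then $\mu$ has a dilation $F$ satisfying \textup{(L)} for which all of the following hold.
\begin{enumerate}
\item $F$ contains $\ell_1$ if and only if $X$ does.
\item $F$ contains $c_0$ if and only if $X$ does.
\item $F$ is reflexive if and only if $X$ is.
\item If $\mu$ has a $d$-generated dilation, then $F$ is $d$-generated.
\end{enumerate}
Consequently, an arbitrary OVM on $X$ has a reflexive dilation if and only if $X$ is reflexive and some dilation satisfies \textup{(L)}.
\end{maintheorem}

The case $d=1$ contains the theorem of~\cite{FHLS}. The quantitative counterparts of the absence of $\ell_1$ and $c_0$ are type and cotype, and we next ask how much of these a dilation can retain. A dilation satisfies an \emph{upper $r$-estimate}, respectively a \emph{lower $s$-estimate}, if
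\[
\norm{z}\leq M\Big(\sum_i\norm{P(E_i)z}^r\Big)^{1/r},\quad\text{respectively}\quad
\Big(\sum_i\norm{P(E_i)z}^s\Big)^{1/s}\leq M\norm{z},
\]
for some $M$, all $z\in Z$, and all finite measurable partitions $(E_i)$ of $\Omega$. These estimates follow from type $r$ and from cotype $s$, respectively.

\begin{maintheorem}[Section~\ref{sec:proofB}]\label{B}
Let $1<p\leq2\leq q<\infty$ and $1\leq r\leq2\leq s<\infty$, and consider the condition
\begin{equation}\tag{$\Delta$}\label{Delta}
\frac{p'}{r'}+\frac qs\leq1.
\end{equation}
\begin{enumerate}
\item Every OVM on every space of type $p$ and cotype $q$ has a dilation with an upper $r$-estimate and a lower $s$-estimate if and only if \eqref{Delta} holds.
\item Fix $d\in\N$. Every OVM with a $d$-generated dilation, on every space of type $p$ and cotype $q$, has a dilation of type $r$ and cotype $s$ if and only if \eqref{Delta} holds or $p=q=2$. This dilation can then be chosen $d$-generated.
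\end{enumerate}
\end{maintheorem}

Nontrivial type forces finite cotype, so nothing is lost by taking $q$ and $s$ finite. The range in (2) is discontinuous at Hilbert space. For $p=q=2$ there is no loss at all, but for $p=2$ and any $q>2$ one cannot guarantee even type $4/3$ together with cotype $4$. We also show that cotype alone and superreflexivity are preserved for finitely generated measures (Theorem~\ref{thm:fg}).

The sufficiency of \eqref{Delta} rests on a known idea. Interpolation between a $p$-convex and a $q$-concave lattice was used by Reisner~\cite{Re}, and the same exponents occur in the work of Raynaud and Tradacete~\cite{RT}; see~\cite{GLTT} for upper and lower estimates. Results on embedding a complemented subspace of a lattice into a better lattice go back to Figiel, Johnson and Tzafriri~\cite{FJT}; see~\cite[Section~5]{dHT}. We adapt this method to a prescribed measure and to dilations that are not lattices. The main new point is that these exponents cannot be improved. The obstruction is present on every space whose optimal type $p_X$ and cotype $q_X$ differ.

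\begin{maintheorem}[Theorems~\ref{thm:bad} and~\ref{thm:type2}]\label{C}
Let $X$ be an infinite-dimensional space of nontrivial type with an unconditional Schauder frame.
\begin{enumerate}
\item If $p=p_X<q_X=q$, then $X$ has an unconditional Schauder frame which has no UMD dilation, and all of whose dilations with an upper $r$-estimate and a lower $s$-estimate, $1\leq r\leq2\leq s<\infty$, satisfy \eqref{Delta}.
\item If $X$ is not isomorphic to a Hilbert space, then $X$ has an unconditional Schauder frame with no dilation of type $2$.
\end{enumerate}
\end{maintheorem}

Part (2) is a converse to Tselishchev's theorem. Both parts exclude all dilations, whether cyclic or not. They concern the given measure: the space $X$ may itself have an unconditional basis.

Section~\ref{sec:reduced} treats dilations contained in the minimal one. Theorem~\ref{A} is proved in Section~\ref{sec:loc}. Section~\ref{sec:positive} constructs dilations with prescribed type and cotype, and Section~\ref{sec:negative} proves their optimality. Section~\ref{sec:examples} contains examples and a summary.

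\textbf{Notation.} We identify a Banach space with its image in the bidual, and write:
\begin{itemize}[leftmargin=2em,itemsep=1pt,topsep=3pt]
\item $B(\Sigma)$ --- the bounded measurable functions, a $C(K)$-space.
\item $p'$ --- the conjugate exponent, with $1/r'=0$ for $r=1$.
\item $p_X$, $q_X$ --- the supremum of the types and the infimum of the cotypes of $X$.
\item $\pi_t$, $\pi_{s,2}$ --- the $t$-summing and $(s,2)$-summing norms.
\item $\eps_j$, $\delta_j$ --- independent random signs.
\end{itemize}

\section{Modules and reduced dilations}\label{sec:reduced}

Let $P$ be a PVM on $Z$. For $a\in B(\Sigma)$ we write $az=(\int a\,dP)z$. After passing to the equivalent norm $\sup_{\norm a_\infty\leq1}\norm{az}$, we may assume that $\norm{az}\leq\norm a_\infty\norm z$. We then call $Z$ a \emph{module}. A \emph{module map} is a bounded operator intertwining the PVMs. Closed invariant subspaces and quotients by them are modules. A cyclic module can be identified with an order-continuous K\"othe function space over a finite measure, on which $B(\Sigma)$ acts by multiplication~\cite[Remark~3.6 and proof of Lemma~4.11]{FHLS}.

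The minimal dilation $Z_\alpha$ of~\cite{HLLL} is the closed span of the vector measures $A\mapsto\mu(A\cap E)x$, where $E\in\Sigma$ and $x\in X$. Its PVM is restriction, $T_\alpha x=\mu(\cdot)x$, and $S_\alpha z=z(\Omega)$. We use the semivariation norm
\begin{equation}\label{eq:alpha}
\norm z_\alpha=\sup\{\norm{S_\alpha(az)}:\norm a_\infty\leq1\}.
\end{equation}
If $Z$ is any dilation and $Y\subseteq Z$ is the closed submodule generated by $TX$, then
\begin{equation}\label{eq:Q}
Q\colon Y\to Z_\alpha,\qquad(Qz)(E)=SP(E)z,
\end{equation}
is a module map with dense range, and $QT=T_\alpha$. We shall repeatedly use the set
\[
W=\overline{\operatorname{conv}}\{aT_\alpha x:\norm a_\infty\leq1,\ \norm x\leq1\}\subseteq Z_\alpha.
\]
It is closed, bounded, absolutely convex, and invariant under the unit ball of $B(\Sigma)$. Let $Z_W$ be its span, which is a Banach space with unit ball $W$.

\begin{definition}
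A dilation is \emph{reduced} if its space is continuously included in $Z_\alpha$ and its maps are induced by $P_\alpha$, $S_\alpha$ and $T_\alpha$.
\end{definition}

\begin{lemma}\label{lem:gen}
If $A\colon F\to Z$ is an injective module map and $Z$ is $d$-generated, then $F$ is $d$-generated. Hence, if $\mu$ has a $d$-generated dilation, then so is every reduced dilation of $\mu$.
\end{lemma}

\begin{proof}
Let $d=1$, and regard $Z$ as a function space over a finite measure. Choose a maximal family of unit vectors $v_i\in F$ whose images have disjoint supports. It is countable; put $v=\sum_i2^{-i}v_i$. For $z\in F$, maximality shows that $Az$ vanishes a.e.\ off the support of $Av$. The sets $E_n=\{\abs{Az}\leq n\abs{Av}\}$ thus increase to the complement of a null set $N$. By injectivity, $\1_Nz=0$ and $\1_{E_n}z\in B(\Sigma)v$. Since $\1_{E_n}z\to z$, the vector $v$ is cyclic.

For $d>1$, let $Z_1$ be the closed submodule generated by the first generator, and let $F_1=A^{-1}Z_1$. Then $F_1$ is cyclic, and $F/F_1$ injects into the $(d-1)$-generated module $Z/Z_1$. By induction $F/F_1$ has $d-1$ generators. Their lifts and a cyclic vector of $F_1$ generate $F$.

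Finally, if a dilation $Z$ is $d$-generated, then so is the submodule $Y$ in~\eqref{eq:Q}. Since $Q$ has dense range, so is $Z_\alpha$, and the first assertion applies.
\end{proof}

\begin{lemma}\label{lem:ca}
Let $G$ be a Banach space with continuous inclusions $Z_W\subseteq G\subseteq Z_\alpha$. If $G$ is invariant under $P_\alpha$ and satisfies a lower $s$-estimate for some $s<\infty$, then $G$ is a reduced dilation.
\end{lemma}

\begin{proof}
Only strong countable additivity needs proof. Let $(E_n)$ be disjoint and $z\in G$. If $\sum_n\1_{E_n}z$ were not Cauchy in $G$, there would be infinitely many disjoint sets $A_k$ with $\inf_k\norm{\1_{A_k}z}_G>0$, contradicting the lower estimate. The sum equals $\1_{\bigcup E_n}z$, because this is its value in $Z_\alpha$.
\end{proof}

\section{Dilations under the localization property}\label{sec:loc}

For a module $Z$, let $\cN(Z)$ consist of the $\xi\in Z^{**}$ for which $E\mapsto\1_E\xi:=P(E)^{**}\xi$ is weak-star countably additive. Put
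\[
\cL(Z)=\{\xi\in\cN(Z):\text{there are $E_n\uparrow\Omega$ with $\1_{E_n}\xi\in Z$ for all $n$}\}.
\]
The \emph{localization property} (L) is the equality $\cL(Z)=\cN(Z)$. We call $Z$ \emph{boundedly complete} if $\sum_nz_n$ converges whenever its partial sums are bounded and $z_n\in P(E_n)Z$ for disjoint sets $E_n$. We need the following results of~\cite{FHLS}.
\begin{enumerate}[label=(\alph*)]
\item There is a bounded projection $\Pi$ of $Z^{**}$ onto $\cN(Z)$, and these projections commute with second adjoints of module maps (Lemma~2.3).
\item Property (L) holds for finitely generated modules and passes to closed submodules (Proposition~2.6).
\item Under (L), $Z$ contains no $\ell_1$ if and only if $\cN(Z)=Z^{**}$, and $Z$ contains no $c_0$ if and only if $\cN(Z)=Z$ (Theorem~3.4).
\item If $X$ contains no $c_0$, then $Z_\alpha$ is boundedly complete (Proposition~4.4).
\end{enumerate}

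The difficulty is that $Z_\alpha$ need not inherit (L) from another dilation. The next lemma allows us to work inside $\cL(Z_\alpha)$ instead.

\begin{lemma}\label{lem:closed}
For every module $Z$, the set $\cL(Z)$ is norm closed. If $Z$ is boundedly complete, then $\cL(Z)=Z$.
\end{lemma}

\begin{proof}
Let $\xi_k\in\cL(Z)$ converge to $\xi$, which lies in $\cN(Z)$ by (a). Choose $E_{k,n}\uparrow\Omega$ with $z_{k,n}=\1_{E_{k,n}}\xi_k\in Z$. By the Bartle--Dunford--Schwartz theorem, there is a finite measure $\lambda$ such that $\lambda(N)=0$ implies $\1_Nz_{k,n}=0$ for all $k,n$. For such $N$, normality gives $\1_N\xi_k=0$, and hence $\1_N\xi=0$. Choose $n(k,j)$ with $\lambda(\Omega\setminus E_{k,n(k,j)})\leq2^{-k-j}$, and let $G_j=\bigcap_kE_{k,n(k,j)}$. Then $\1_{G_j}\xi=\lim_k\1_{G_j}\xi_k\in Z$, and $N=\Omega\setminus\bigcup_jG_j$ is $\lambda$-null. The sets $N\cup G_1\cup\dots\cup G_n$ show that $\xi\in\cL(Z)$.

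If $Z$ is boundedly complete and $\1_{E_n}\xi\in Z$ with $E_n\uparrow\Omega$, then the bounded sequence $(\1_{E_n}\xi)$ converges in norm. For normal $\xi$ its limit is $\xi$.
\end{proof}

Let $\abs\cdot_n$ be the gauge of $2^nW+2^{-n}B_{Z_\alpha}$, and let $F$ be the space of $z\in Z_\alpha$ with $\norm z_F^2=\sum_{n\geq1}\abs z_n^2<\infty$. By Davis, Figiel, Johnson and Pe\l czy\'nski~\cite[Lemma~1]{DFJP}, $F$ is a Banach space with $W\subseteq B_F$, and the inclusion $J\colon F\to Z_\alpha$ is bounded and satisfies
\begin{equation}\label{eq:taub}
\ker J^{**}=\{0\},\qquad(J^{**})^{-1}(Z_\alpha)=F.
\end{equation}
The unit ball of $B(\Sigma)$ acts contractively for each gauge. Dominated convergence then shows that $F$ is a reduced dilation, as in~\cite[proof of Theorem~4.13]{FHLS}.

\begin{theorem}\label{thm:loc}
If some dilation of $\mu$ satisfies \textup{(L)}, then $F$ satisfies \textup{(L)} and has properties \textup{(1)--(4)} of Theorem~\ref{A}.
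\end{theorem}

\begin{proof}
Let $Z$ be a dilation with (L), and take $Y$ and $Q$ from~\eqref{eq:Q}. By (b), $Y$ has (L), so $Q^{**}\cN(Y)\subseteq\cL(Z_\alpha)$. Let $\widetilde W$ be the weak-star closure of $W$ in $Z_\alpha^{**}$. Since $aT_\alpha x=Q(aTx)$, we have $\widetilde W\subseteq\norm TQ^{**}B_{Y^{**}}$. The definition of $F$ and Goldstine's theorem give
\begin{equation}\label{eq:ball}
J^{**}B_{F^{**}}\subseteq2^n\widetilde W+2^{-n}B_{Z_\alpha^{**}}\qquad(n\geq1).
\end{equation}

Let $\xi\in\cN(F)$ have norm at most one. Applying $\Pi$ to~\eqref{eq:ball} and using (a), we find that $J^{**}\xi=\Pi J^{**}\xi$ lies within $2^{-n}\norm\Pi$ of $Q^{**}\cN(Y)$ for every $n$. By Lemma~\ref{lem:closed}, $J^{**}\xi\in\cL(Z_\alpha)$. Thus $J^{**}(\1_{E_n}\xi)\in Z_\alpha$ for some $E_n\uparrow\Omega$, and $\1_{E_n}\xi\in F$ by~\eqref{eq:taub}. This proves (L) for $F$.

If $X$ contains no $c_0$, then $\cL(Z_\alpha)=Z_\alpha$ by (d) and Lemma~\ref{lem:closed}. The preceding paragraph and~\eqref{eq:taub} then give $\cN(F)=F$, so $F$ contains no $c_0$ by (c).

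Suppose that $X$ contains no $\ell_1$, and fix $f\in Z_\alpha^*$. For disjoint sets $E_n$, the operator $x\mapsto(f(\1_{E_n}T_\alpha x))_n$ from $X$ to $\ell_1$ is compact, by Rosenthal's theorem and the Schur property. Hence the measure $E\mapsto T_\alpha^*P_\alpha(E)^*f$ is norm countably additive. Its semivariation on $D$ is $\sup_{w\in W}\abs{f(\1_Dw)}$, which therefore tends to zero along every sequence $D_n\downarrow\varnothing$. It follows that $\widetilde W\subseteq\cN(Z_\alpha)$. By~\eqref{eq:ball}, $J^{**}F^{**}\subseteq\cN(Z_\alpha)$. So $J^{**}\Pi\xi=\Pi J^{**}\xi=J^{**}\xi$ for all $\xi\in F^{**}$, and injectivity gives $\cN(F)=F^{**}$. By (c), $F$ contains no $\ell_1$.

If $X$ is reflexive, both cases apply and $F=\cN(F)=F^{**}$. The reverse implications hold because $X$ embeds in $F$, and (4) is Lemma~\ref{lem:gen}.
\end{proof}

A reflexive module trivially satisfies (L), so the last assertion of Theorem~\ref{A} follows as well.

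\section{Dilations with prescribed type and cotype}\label{sec:positive}

We use two theorems of Maurey on operators $\Phi\colon B(\Sigma)\to Y$; see~\cite[Theorems~10.9 and~11.14]{DJT}.
\begin{enumerate}[label=(M\arabic*),leftmargin=3em]
\item Let $2<s<t<\infty$. If $\sum_i\norm{\Phi b_i}^s\leq1$ for all disjointly supported $b_i$ with $\abs{b_i}\leq1$, then $\pi_{s,2}(\Phi)$ and $\pi_t(\Phi)$ are at most $C_{s,t}$.
\item If $Y$ has cotype $q<\infty$, then $\pi_{q,2}(\Phi)\leq C_{Y,q}\norm\Phi$.
\end{enumerate}
The hypothesis of (M1) says that $\Phi$ is $(s,1)$-summing, since a tuple of simple functions with $\sum_i\abs{a_i}\leq1$ is a convex combination of disjointly supported ones. For $y$ in a module, write $\Phi_y(a)=ay$. Then $\pi_{s,2}(\Phi_y)$ is the supremum of $(\sum_j\norm{a_jy}^s)^{1/s}$ over all finite families with $\sum_ja_j^2\leq1$.

\subsection{Arbitrary measures}

\begin{lemma}\label{lem:ends}
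Let $\mu$ be an OVM on $X$.
\begin{enumerate}
\item Suppose that $\pi_{q,2}(\Phi)\leq C\norm\Phi$ for all $\Phi\colon B(\Sigma)\to X$, which holds if $X$ has cotype $q$. Then $\pi_{q,2}(\Phi_y)\leq C\norm y_\alpha$ for $y\in Z_\alpha$. In particular, $Z_\alpha$ has a lower $q$-estimate.
\item If $X$ has type $p$, then $Z_W$ has an upper $p$-estimate.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sum_ja_j^2\leq1$ and $\abs{b_j}\leq1$, then $\sum_j(b_ja_j)^2\leq1$. Hence~\eqref{eq:alpha} gives $\pi_{q,2}(\Phi_y)\leq\pi_{q,2}(S_\alpha\Phi_y)\leq C\norm y_\alpha$. Taking $a_j=\1_{E_j}$ gives the lower estimate.

Let $\tau$ be the type $p$ constant of $X$, let $(E_i)$ be a finite partition, and let $\sum_i\abs{t_i}^p\leq1$. We must show that $\sum_it_i\1_{E_i}w_i\in\tau W$ for $w_i\in W$. By convexity in each variable and closedness, we may take $w_i=a_iT_\alpha x_i$ with $\abs{a_i}\leq1$ and $\norm{x_i}\leq1$. Then
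\[
\sum_it_i\1_{E_i}w_i=\E\Big[\Big(\sum_i\eps_i\1_{E_i}a_i\Big)T_\alpha\Big(\sum_j\eps_jt_jx_j\Big)\Big]\in\Big(\E\Big\|\sum_j\eps_jt_jx_j\Big\|\Big)W\subseteq\tau W.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:theta}
Let $X$ have type $p>1$ and cotype $q<\infty$. Let $0<\theta<1$, and define $r,s$ by $1/r'=(1-\theta)/p'$ and $1/s=\theta/q$. Every OVM on $X$ has a reduced dilation $Z_\theta$ with an upper $r$-estimate and a lower $s$-estimate.
\end{proposition}

\begin{proof}
Let $A_0$ and $A_1$ be the complexifications of $Z_W$ and $Z_\alpha$, normed by $\sup_t\norm{x\cos t+y\sin t}$. Let $A_\theta=[A_0,A_1]_\theta$ be the complex interpolation space, and let $Z_\theta=A_\theta\cap Z_\alpha$, a closed real subspace. Fix a partition $(E_i)_{i\leq N}$. By Lemma~\ref{lem:ends}, the maps
\begin{align*}
z\mapsto(\1_{E_i}z)_i&\colon\quad A_0\to\ell_\infty^N(A_0),\quad A_1\to\ell_q^N(A_1),\\
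(z_i)_i\mapsto\textstyle\sum_i\1_{E_i}z_i&\colon\quad\ell_p^N(A_0)\to A_0,\quad\ell_1^N(A_1)\to A_1
\end{align*}
are bounded independently of the partition. By interpolation of vector-valued $\ell_p$-spaces~\cite[Theorem~5.1.2]{BL}, they are uniformly bounded from $A_\theta$ to $\ell_s^N(A_\theta)$ and from $\ell_r^N(A_\theta)$ to $A_\theta$. This gives both estimates, and Lemma~\ref{lem:ca} applies.
\end{proof}

\subsection{Finitely generated measures}

A finitely generated module need not be a lattice. As a substitute for the square function of $\mathbf z=(z_1,\dots,z_n)$, we use
\[
\sigma(\mathbf z)=\sup\Big\{\Big\|\sum_ja_jz_j\Big\|:a_j\in B(\Sigma),\ \sum_ja_j^2\leq1\Big\}.
\]
This is a continuous norm on $Z^n$. It is invariant under orthogonal $n\times n$ matrices, and does not increase when the $z_j$ are multiplied by functions bounded by one. For related arguments on unconditional decompositions of bounded dimension, see~\cite{CK}.

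\begin{lemma}\label{lem:square}
Let $Z$ be a module and $\mathbf z\in Z^n$. With constants independent of $n$ and $\mathbf z$, we have:
\begin{enumerate}
\item $\sigma(\mathbf z)\leq\sqrt2\,\E\norm{\sum_j\eps_jz_j}$.
\item If $Z$ has an upper $r$-estimate, $1<r<2$, then $\sigma(\mathbf z)\leq C(\sum_j\norm{z_j}^r)^{1/r}$.
\item If $Z$ is $d$-generated and $\pi_{s,2}(\Phi_y)\leq C\norm y$ for all $y\in Z$, then $(\sum_j\norm{z_j}^s)^{1/s}\leq dC\sigma(\mathbf z)$. In particular, $Z$ has cotype $s$.
\item If $Z$ is $d$-generated and has a lower $s$-estimate, $2<s<\infty$, then $Z$ has cotype $s$ and $\E\norm{\sum_j\eps_jz_j}\leq C\sigma(\mathbf z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in B_{Z^*}$ and $\sum_ja_j^2\leq1$. For (1), we may assume that the $a_j$ are constant on the sets of a finite partition $(E_i)$. By the Cauchy--Schwarz and Khintchine inequalities,
\begin{align*}
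f\Big(\sum_ja_jz_j\Big)&\leq\sum_i\Big(\sum_jf(\1_{E_i}z_j)^2\Big)^{1/2}\\
&\leq\sqrt2\,\E\sum_i\Big|f\Big(\1_{E_i}\sum_j\eps_jz_j\Big)\Big|\leq\sqrt2\,\E\Big\|\sum_j\eps_jz_j\Big\|.
\end{align*}
For (2), define $\Phi\colon B(\Sigma)\to Z^*$ by $(\Phi a)(z)=f(az)$. The upper estimate and duality give $(\sum_i\norm{\Phi b_i}^{r'})^{1/r'}\leq M$ for disjointly supported $b_i$ bounded by one. By (M1), $(\sum_j\norm{\Phi a_j}^{r'})^{1/r'}\leq C$. Now apply H\"older's inequality to $\sum_j(\Phi a_j)(z_j)$.

For (3) and (4), density allows us to assume that $z_j=\sum_{k\leq d}c_{jk}g_k$, where the $g_k$ are generators and $c$ is a simple $n\times d$ matrix function. Choose a simple $n\times d$ matrix function $a$ whose nonzero columns form, at each point, an orthonormal basis of the range of $c$. Then $aa^{\mathsf T}c=c$. With $y_k=\sum_ja_{jk}z_j$, we obtain
\begin{equation}\label{eq:reduce}
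z_j=\sum_{k\leq d}a_{jk}y_k,\qquad\sum_ja_{jk}^2\leq1,\qquad\norm{y_k}\leq\sigma(\mathbf z).
\end{equation}
The triangle inequality gives the estimate in (3), and cotype follows from (1).

Under (4), (M1) gives $\pi_{s,2}(\Phi_y)+\pi_t(\Phi_y)\leq C\norm y$ for a fixed $t>s$, so (3) applies. By Pietsch's domination theorem and Khintchine's inequality, $\E\norm{\sum_j\eps_ja_{jk}y_k}\leq C\sqrt t\norm{y_k}$. Summing over $k$ in~\eqref{eq:reduce} finishes the proof.
\end{proof}

For $d=1$, part (1) of the next theorem corresponds to Curbera's result on the cotype of $L_1$ of a vector measure~\cite{Cu}. For measures on $\N$, part (3) is due to Tselishchev~\cite{Ts}.

\begin{theorem}\label{thm:fg}
Suppose that $\mu$ has a $d$-generated dilation. Then $\mu$ has a $d$-generated dilation $Z$ as follows.
\begin{enumerate}
\item If $X$ has cotype $q<\infty$, then $Z$ has cotype $q$.
\item If $X$, $r$ and $s$ are as in Proposition~\ref{prop:theta}, then $Z$ has type $r$ and cotype~$s$.
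\item If $X$ is isomorphic to a Hilbert space, then so is $Z$.
\item If $X$ is superreflexive, then so is $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
All dilations below are reduced, hence $d$-generated by Lemma~\ref{lem:gen}. For (1), take $Z_\alpha$ and use Lemmas~\ref{lem:ends}(1) and~\ref{lem:square}(3). For (2), take $Z_\theta$. Since $1<r<2<s<\infty$, parts (2) and (4) of Lemma~\ref{lem:square} apply.

For (3), compute $\sigma$ in $Z_\alpha$. We claim that
\begin{equation}\label{eq:sigmaW}
\sigma(\mathbf z)\leq C\Big(\sum_j\norm{z_j}_{Z_W}^2\Big)^{1/2}\qquad(z_j\in Z_W).
\end{equation}
By convexity and continuity of $\sigma$, it suffices to treat $z_j=t_ja_jT_\alpha x_j$, where $\abs{a_j}\leq1$ and $\norm{x_j}\leq1$, and to bound $\sigma(\mathbf z)$ by $C(\sum_jt_j^2)^{1/2}$. This follows from Lemma~\ref{lem:square}(1) and type $2$, since $\sigma(\mathbf z)\leq\sigma((t_jT_\alpha x_j)_j)$. For an orthogonal matrix $O$, Lemmas~\ref{lem:ends}(1) and~\ref{lem:square}(3) give
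\[
\Big(\sum_i\Big\|\sum_jO_{ij}z_j\Big\|_\alpha^2\Big)^{1/2}\leq C\sigma(O\mathbf z)=C\sigma(\mathbf z).
\]
Together with~\eqref{eq:sigmaW}, this is the criterion for the inclusion $Z_W\to Z_\alpha$ to factor through a Hilbert space~\cite[Theorem~2.4]{Pi86}. So there is an inner product norm $h$ on $Z_W$ with $\norm z_\alpha\leq h(z)\leq C\norm z_{Z_W}$.

The abelian group of measurable functions $g\colon\Omega\to\{\pm1\}$ acts isometrically on $Z_W$ and $Z_\alpha$. Averaging $h(gz)^2$ with an invariant mean, we may assume that $h$ is invariant. Then each $\1_E$ acts as an orthogonal projection on the completion $H$. The inclusion extends to an intertwining map $\iota\colon H\to Z_\alpha$. Its kernel is invariant, hence so is $(\ker\iota)^\perp$. Thus $\iota(H)$, with the norm of $(\ker\iota)^\perp$, is a Hilbert space satisfying the hypotheses of Lemma~\ref{lem:ca} with $s=2$.

For (4), a superreflexive space has nontrivial type and finite cotype, so (2) gives a dilation $Z$ of nontrivial type. Let $Z_k$ be the closed submodule generated by its first $k$ generators. Each $Z_k/Z_{k-1}$ is cyclic, so it is a Banach lattice of nontrivial type, and therefore superreflexive~\cite[Section~1.f]{LT}. Superreflexivity is a three-space property~\cite{ELP}, and the assertion follows.
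\end{proof}

\section{Optimality}\label{sec:negative}

In this section $X$ is infinite-dimensional and has an unconditional Schauder frame. Constants $C$ may depend on the dilation and the exponents, but not on the index $k$ below.

\subsection{Blocks}

A \emph{block} on $X$ is a finite family $(\nu_e)_{e\in\cE}$ of operators with
\[
\sum_{e\in\cE}\abs{f(\nu_ex)}\leq\norm f\norm x\qquad(x\in X,\ f\in X^*).
\]
Let $(\nu^k_e)_{e\in\cE_k}$, $k\geq1$, be blocks. Adjoin all operators $2^{-k}\nu^k_e$ and $-2^{-k}\nu^k_e$ to the rank-one operators of the given frame. The resulting series converges unconditionally to the identity at each vector, so its terms are the atoms of an OVM on a countable set. We say that this OVM is \emph{assembled} from the blocks. If all $\nu^k_e$ have rank at most one, it is induced by an unconditional Schauder frame. We identify $\cE_k$ with the set of atoms $2^{-k}\nu_e^k$. In every dilation,
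\begin{equation}\label{eq:block}
S(aTx)=2^{-k}\sum_{e\in\cE_k}a(e)\nu^k_ex\qquad\text{for $a$ supported on $\cE_k$}.
\end{equation}

Suppose that $X$ has nontrivial type, and let $p=p_X$ and $q=q_X$. Then $q<\infty$, and $q_{X^*}=p'$ by Pisier's $K$-convexity theorem~\cite{Pi82}. By the Maurey--Pisier theorem~\cite{MP}, $\ell_q$ is finitely representable in $X$ and $\ell_{p'}$ is finitely representable in $X^*$. By duality, for any finite sets $U$ and $V$ there are contractions and vectors
\begin{equation}\label{eq:RJ}
\begin{aligned}
R&\colon X\to\ell_p(U),&\quad R\xi_u&=e_u,&\quad\norm{\xi_u}&\leq3&\quad&(u\in U),\\
J&\colon\ell_q(V)\to X,&J^*\eta_v&=e_v^*,&\norm{\eta_v}&\leq3&&(v\in V).
\end{aligned}
\end{equation}
By Dvoretzky's theorem, the first line is also available with $\ell_2(U)$.

A bipartite graph on $U\sqcup V$ is \emph{$(n,m)$-regular} if the vertices in $U$ have degree $n$ and those in $V$ have degree $m$.

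\begin{lemma}\label{lem:test}
Let a dilation of $\mu$ have an upper $r$-estimate and a lower $s$-estimate, $1\leq r\leq2\leq s<\infty$. Attach a set $E_{uv}\in\Sigma$ to each edge of a finite $(n,m)$-regular graph, so that distinct edges with a common vertex receive disjoint sets. If $\xi_u\in X$ and $\eta_v\in X^*$ have norm at most $3$, then
\[
\min_{uv}\abs{\eta_v(\mu(E_{uv})\xi_u)}\leq Cn^{-1/s}m^{-1/r'},
\]
where $C$ depends only on the dilation.
\end{lemma}

\begin{proof}
Let $\alpha_{uv}=\norm{P(E_{uv})T\xi_u}$ and $\beta_{uv}=\norm{P(E_{uv})^*S^*\eta_v}$. The quantity to be estimated is at most $\alpha_{uv}\beta_{uv}$. The lower estimate bounds the $\ell_s$-norm of $(\alpha_{uv})_v$ for each $u$. By duality, the upper estimate bounds the $\ell_{r'}$-norm of $(\beta_{uv})_u$ for each $v$. For the uniform probability on the edges, we get $\norm\alpha_{L_s}\leq Cn^{-1/s}$ and $\norm\beta_{L_{r'}}\leq Cm^{-1/r'}$. Since $s,r'\geq2$, the Cauchy--Schwarz inequality bounds the mean of $\alpha\beta$ by the product of these norms.
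\end{proof}

\subsection{Graphs of large girth and dyadic trees}

The next lemma is a finite analogue of the Kunze--Stein phenomenon on trees. It fails for $p=q$, as constant vectors show, and this is the source of the discontinuity in Theorem~\ref{B}(2).

\begin{lemma}\label{lem:girth}
Let $1<p<q<\infty$ and $m,n\geq2$. There is a finite $(n,m)$-regular graph with edge set $\cE$ such that
\[
B(x,y):=\sum_{uv\in\cE}\abs{x_u}\abs{y_v}\leq(n^{1/q}+m^{1/p'}+1)\norm x_p\norm y_{q'}.
\]
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $mn(\gamma^{1-p/q}+\gamma^{1-q'/p'})\leq1$. Take a finite $(n,m)$-regular graph of girth greater than $\gamma^{-p}+\gamma^{-q'}$. Such a graph exists. The fundamental group of the complete bipartite graph is free, hence residually finite, so it has a normal subgroup of finite index avoiding the finitely many conjugacy classes of short non-backtracking closed walks. The corresponding cover has large girth.

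Let $\norm x_p=\norm y_{q'}=1$. Write $x=x^1+x^2$ and $y=y^1+y^2$, where $x^1$ and $y^1$ retain the entries of modulus greater than $\gamma$. By H\"older's inequality,
\begin{align*}
B(x^2,y)+B(x^1,y^2)&\leq mn(\norm{x^2}_q+\norm{y^2}_{p'})\\
&\leq mn(\gamma^{1-p/q}+\gamma^{1-q'/p'})\leq1.
\end{align*}
The supports of $x^1$ and $y^1$ have at most $\gamma^{-p}+\gamma^{-q'}$ vertices in total, so they span a forest. Root each component, and assign each edge to its endpoint farther from the root. Every vertex receives at most one edge. The edges assigned to vertices of $V$ contribute at most
\[
\Big(n\sum_u\abs{x_u}^q\Big)^{1/q}\norm y_{q'}\leq n^{1/q}
\]
to $B(x^1,y^1)$. Those assigned to vertices of $U$ contribute at most $\norm x_pm^{1/p'}\norm y_{p'}\leq m^{1/p'}$.
\end{proof}

Let $\Lambda=\{0,1\}^D$. For $0\leq l\leq D$, let $\cD_l$ be the partition of $\Lambda$ according to the first $l$ digits, and put $\cD=\cD_1\cup\dots\cup\cD_D$. For $I\in\cD_l$ with $l\geq1$, let $I'$ be obtained by changing the $l$th digit. The trivial bound in the next lemma is $D$. We improve it by the counting argument used in heavy--light decompositions of trees.

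\begin{lemma}\label{lem:dyadic}
If $1<p\leq2\leq q<\infty$ and $p<q$, there is $C_0=C_0(p,q)$ such that
\[
\sum_{I\in\cD}\norm{\1_Ix}_2\norm{\1_{I'}y}_2\leq C_0\sqrt D\,\norm x_p\norm y_{q'}\qquad(x,y\in\mathbb R^\Lambda).
\]
\end{lemma}

\begin{proof}
One of $p,q'$ is smaller than $2$. By symmetry, we may assume that $\norm x_2\leq1$ and $\norm y_t\leq1$ with $t<2$. Grouping the entries of $y$ by decreasing modulus, write $y=\sum_{j\geq0}y^j$, where $y^j$ is supported on a set $M$ of at most $2^j$ points and $\norm{y^j}_2\leq2^{j(1/2-1/t)}$.

Fix $j$. Call $I\in\cD$ \emph{light} if $I'$ meets $M$ and $\abs{I\cap M}\leq\abs{I'\cap M}$. If $I_1\supsetneq\dots\supsetneq I_h$ are light, then the positive integers $N_i=\abs{(I_i\cup I_i')\cap M}$ satisfy $N_1\leq2^j$ and $N_{i+1}\leq\abs{I_i\cap M}\leq N_i/2$. So each point lies in at most $j+1$ light sets, while it lies in exactly $D$ sets of $\cD$. Whenever $\1_{I'}y^j\neq0$, either $I$ or $I'$ is light. Applying the Cauchy--Schwarz inequality to the two cases separately gives
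\[
\sum_{I\in\cD}\norm{\1_Ix}_2\norm{\1_{I'}y^j}_2\leq2\sqrt{(j+1)D}\,2^{j(1/2-1/t)}.
\]
Summation over $j$ completes the proof.
\end{proof}

Recall that $Z$ is \emph{UMD} if there is $\beta$ such that changing the signs of the differences of a finite $Z$-valued martingale multiplies its $L_2(Z)$-norm by at most $\beta$.

\begin{theorem}\label{thm:bad}
Suppose that $1<p=p_X<q_X=q$. Then $X$ has an unconditional Schauder frame such that:
\begin{enumerate}
\item if a dilation has an upper $r$-estimate and a lower $s$-estimate, where $1\leq r\leq2\leq s<\infty$, then \eqref{Delta} holds;
\item no dilation is UMD.
\end{enumerate}
\end{theorem}

\begin{proof}
We assemble the frame from graph blocks for even $k$ and dyadic blocks for odd $k$.

For even $k$, let $L=2^{k^2}$, $n=\lfloor L^q\rfloor$ and $m=\lfloor L^{p'}\rfloor$. Take the graph of Lemma~\ref{lem:girth} and the maps in~\eqref{eq:RJ}. The operators
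\[
\nu_{uv}x=(3L)^{-1}(Rx)_uJe_v\qquad(uv\in\cE)
\]
form a block, since $n^{1/q}+m^{1/p'}+1\leq3L$. In Lemma~\ref{lem:test}, let $E_{uv}$ be the single atom $uv$. By~\eqref{eq:block},
\[
2^{-k}(3L)^{-1}\leq CL^{-q/s-p'/r'}.
\]
Letting $k\to\infty$ proves (1).

For odd $k$, let $D=16^k$ and $c=(C_0\sqrt D)^{-1}$, and take $U=V=\Lambda$ in~\eqref{eq:RJ}. For $e=(I,\eps,\delta)\in\cD\times\{\pm1\}^\Lambda\times\{\pm1\}^\Lambda$, define
\[
\nu_ex=c\,4^{-\abs\Lambda}\Big(\sum_{\omega\in I}\eps_\omega(Rx)_\omega\Big)J\Big(\sum_{\tau\in I'}\delta_\tau e_\tau\Big).
\]
Averaging over the signs, we get
\[
\sum_e\abs{f(\nu_ex)}\leq c\sum_{I\in\cD}\norm{\1_IRx}_2\norm{\1_{I'}J^*f}_2,
\]
so this is a block by Lemma~\ref{lem:dyadic}.

Suppose that a dilation $Z$ has UMD constant $\beta$. Define $a_\omega(e)=\eps_\omega$ and $b_\tau(e)=\delta_\tau$ on this block, and let these functions vanish elsewhere. Let $A_l$ be the set of its atoms with $I\in\cD_l$. Put
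\[
z(\omega)=a_\omega T\xi_\omega\in Z,\qquad\varphi_\tau(z)=\eta_\tau(S(b_\tau z))\quad(z\in Z).
\]
Then $\norm{z(\omega)}\leq3\norm T$ and $\norm{\varphi_\tau}\leq3\norm S$. By~\eqref{eq:block},
\[
\varphi_\tau(\1_{A_l}z(\omega))=
\begin{cases}
2^{-k}c,&\text{if $\omega$ and $\tau$ first differ at digit $l$},\\
0,&\text{otherwise.}
\end{cases}
\]
Give $\Lambda$ the uniform probability. Let $z_l=\E[z\mid\cD_l]$ and $d_l=z_l-z_{l-1}$. The last formula yields $\varphi_\tau(\1_{A_l}z_l(\tau))=0$ and $\varphi_\tau(\1_{A_l}z_{l-1}(\tau))=2^{-k}c/2$. Hence $w=\sum_{l=1}^D\1_{A_l}d_l$ satisfies
\[
\varphi_\tau(w(\tau))=-2^{-k}cD/2\qquad(\tau\in\Lambda).
\]
On the other hand, for independent signs $\kappa_l$,
\[
w=\E_\kappa\Big[\Big(\sum_l\kappa_l\1_{A_l}\Big)\Big(\sum_j\kappa_jd_j\Big)\Big].
\]
The first factor is bounded by one, so $\norm w_{L_2(Z)}\leq\beta\norm{z-z_0}_{L_2(Z)}\leq6\beta\norm T$. Therefore $2^k=2^{-k}\sqrt D\leq36C_0\beta\norm S\norm T$ for all odd $k$, which is impossible.
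\end{proof}

\subsection{Proof of Theorem~\ref{B}}\label{sec:proofB}

Assume \eqref{Delta}. If $r=1$, then $s\geq q$, and $Z_\alpha$ has the required properties by Lemma~\ref{lem:ends}(1) and Theorem~\ref{thm:fg}(1). If $r>1$, then $\theta=q/s$ lies in $(0,1)$ and $(1-\theta)/p'\geq1/r'$. So Proposition~\ref{prop:theta} and Theorem~\ref{thm:fg}(2) apply. If $p=q=2$, then $X$ is isomorphic to a Hilbert space by Kwapie\'n's theorem~\cite{Kw}, and Theorem~\ref{thm:fg}(3) gives sufficiency in part (2).

For $p<q$, necessity in both parts follows from Theorem~\ref{thm:bad} with $X=\ell_p\oplus\ell_q$, since a frame has a cyclic dilation. It remains to prove necessity in part (1) for $p=q=2$.

Let $n=2^{k^2}$, and identify the first $n$ coordinates of $\ell_2$ with $\mathbb Z_n$. For $h\in\mathbb Z_n$ and $\eps\in\{\pm1\}^{\mathbb Z_n}$, let $\nu_{h,\eps}e_i=n^{-1/2}2^{-n}\eps_ie_{i+h}$ for $i\in\mathbb Z_n$, and let $\nu_{h,\eps}$ vanish on the other coordinates. This is a block, because
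\[
\sum_{h,\eps}\abs{\langle\nu_{h,\eps}x,y\rangle}\leq n^{-1/2}\sum_h\Big(\sum_ix_i^2y_{i+h}^2\Big)^{1/2}\leq\norm x_2\norm y_2.
\]
Let $\mu$ be assembled from these blocks. The sets $E_{ij}=\{(j-i,\eps):\eps_i=1\}$ are disjoint for fixed $i$ and for fixed $j$, and $\langle\mu(E_{ij})e_i,e_j\rangle=2^{-k-1}n^{-1/2}$. Lemma~\ref{lem:test} for the complete bipartite graph gives $2^{-k-1}n^{-1/2}\leq Cn^{-1/s-1/r'}$. Letting $k\to\infty$ yields $2/r'+2/s\leq1$.\qed

\subsection{A characterization of Hilbert space}

The preceding frames require $p_X<q_X$. A weighted construction handles type $2$ without this restriction.

\begin{theorem}\label{thm:type2}
If $X$ is not isomorphic to a Hilbert space, then $X$ has an unconditional Schauder frame with no dilation of type $2$.
\end{theorem}

\begin{proof}
We may assume that $X$ has type $2$, so that it fails cotype $2$ by Kwapie\'n's theorem. The ratios $\pi_2(\Phi)/\norm\Phi$ for operators $\Phi\colon\ell_\infty^N\to X$, $N\in\N$, are then unbounded. Otherwise, approximation by simple functions would give the hypothesis of Lemma~\ref{lem:ends}(1) with $q=2$. By Lemma~\ref{lem:square}(3), the minimal dilation of the given frame would have cotype $2$, and so would $X$.

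Let $n=2^{k^2}$. Choose a finite set $V$ and $\Phi\colon\ell_\infty(V)\to X$ with $\pi_2(\Phi)=1$ and $\norm\Phi\leq n^{-1/2}$. By Pietsch's theorem, $\norm{\Phi h}\leq\norm h_{L_2(\rho)}$ for a probability $\rho$ on $V$. Deleting its null points, we may assume that $\rho$ has full support. Put $x_v=\Phi e_v$. There are finitely many $h_j$ and $f_j\in X^*$ with $\sum_jh_j^2\leq1$, $\sum_j\norm{f_j}^2\leq1$ and $\sum_jf_j(\Phi h_j)\geq1/2$. Hence
\begin{equation}\label{eq:half}
\sum_{v\in V}\Big(\sum_jf_j(x_v)^2\Big)^{1/2}\geq\frac12.
\end{equation}
Let $U=V^n$ carry the product measure $\lambda=\rho^{\otimes n}$, and take $R\colon X\to\ell_2(U)$ and $\xi_w$ as in~\eqref{eq:RJ}. Define
\[
\nu_{w,i}x=\frac{\sqrt{\lambda(w)}}{2\sqrt n\,\rho(w_i)}(Rx)_w\,x_{w_i}\qquad(w\in U,\ 1\leq i\leq n).
\]

We check that this is a block. Let $\norm x\leq1$ and $\abs{a_{w,i}}\leq1$. The function $g(w)=\abs{(Rx)_w}/\sqrt{\lambda(w)}$ has norm at most one in $L_2(\lambda)$. Put $g_i(v)=\E[g\mid w_i=v]-\E g$. By independence, $\sum_i\norm{g_i}_{L_2(\rho)}^2\leq1$. We have $\sum_{w,i}a_{w,i}\nu_{w,i}x=\Phi h$, where
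\[
\abs h\leq\frac{\sqrt n}2\,\E g+\frac1{2\sqrt n}\sum_ig_i.
\]
Thus $h=h'+h''$ with $\norm{h'}_\infty\leq\sqrt n/2$ and $\norm{h''}_{L_2(\rho)}\leq1/2$. This gives $\norm{\Phi h}\leq1$, as required.

Suppose that the frame assembled from these blocks has a dilation of type $2$. This dilation has an upper $2$-estimate, and a lower $s$-estimate for some $2\leq s<\infty$. Write $P_{w,i}$ for the projection at the atom $(w,i)$. By~\eqref{eq:block}, \eqref{eq:half} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac{2^{-k}\sqrt n}4
&\leq\sum_{w,i}\sqrt{\lambda(w)}\Big(\sum_jf_j(SP_{w,i}T\xi_w)^2\Big)^{1/2}\\
&\leq\Big(\sum_w\lambda(w)\sum_i\norm{P_{w,i}T\xi_w}^2\Big)^{1/2}\Big(\sum_j\sum_{w,i}\norm{P_{w,i}^*S^*f_j}^2\Big)^{1/2}.
\end{align*}
The lower $s$-estimate bounds the first factor by $Cn^{1/2-1/s}$. The dual form of the upper $2$-estimate bounds the second by $C$. Hence $2^{k^2/s}\leq C2^k$ for every $k$, a contradiction.
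\end{proof}

\begin{corollary}
Let $1<r\leq2$. Every unconditional Schauder frame of $X$ has a dilation of type $r$ if and only if $r<p_X$ or $X$ is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{B}(2), with $r<p<p_X$ and $s$ large, and from Theorem~\ref{thm:fg}(3). Conversely, $r\leq p_X$ because $X$ embeds in each dilation. The case $r=p_X<2$ is excluded by Theorem~\ref{thm:bad}(1), since a dilation of type $r$ has some finite cotype $s$, and $1+q_X/s>1$. If $r=2$, apply Theorem~\ref{thm:type2}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Frames in $L_t$]
Let $X=L_t[0,1]$ or $\ell_t$, where $1<t<\infty$ and $t\neq2$. Put $p=\min\{t,2\}$ and $q=\max\{t,2\}$. The frame of Theorem~\ref{thm:bad} has a dilation of type $r$ and finite cotype $s$ exactly when \eqref{Delta} holds. None of its dilations is UMD, so it cannot be dilated to an unconditional basis of $L_t$. By Theorem~\ref{thm:fg}(4), it has a superreflexive cyclic dilation. This recovers Bourgain's theorem~\cite{Bo} that a superreflexive Banach lattice need not be UMD.
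\end{example}

The next example is a variant of~\cite[Example~4.16]{FHLS}. It shows that (L) cannot be omitted from Theorem~\ref{A}(1), and cannot replace finite generation in Theorem~\ref{B}(2).

\begin{example}[Measures on $\ell_2$]
Let $(M_{ji})$ be a finite or infinite matrix with entries in $[-1,1]$. On the probability space $(\Omega,\mathbb P)$ of independent signs $\eps_i,\delta_j$, define
\[
\langle\nu(E)x,y\rangle=\int_E\sum_{i,j}M_{ji}\eps_i\delta_jx_iy_j\,d\mathbb P\qquad(x,y\in\ell_2).
\]
By orthogonality, the integrand has $L_2$-norm at most $\norm x_2\norm y_2$. Hence $\norm{\nu(E)}\leq\mathbb P(E)^{1/2}$, and $\nu(\Omega)=0$.

First let the rows of $M$ enumerate the finitely supported sequences with values in $\{0,\pm1\}$, and put $\mu=\nu+\mathbb P(\cdot)I$. In any dilation, the bounded vectors $u_i=\eps_iTe_i$ and bounded functionals $v_j(z)=\langle S(\delta_jz),e_j\rangle$ satisfy $v_j(u_i)=M_{ji}$. So $(u_i)$ is equivalent to the unit vector basis of $\ell_1$, and every dilation contains $\ell_1$.

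Next let the rows of $M$ be the $2^n$ sign vectors of length $n=2^{k^2}$. The atoms of $\nu$ then form a block on $\ell_2$. The OVM assembled from these blocks has a reflexive dilation by~\cite[Proposition~5.4]{FHLS}, and hence a dilation with (L). In any dilation, however, $v_j(u_i)=2^{-k}M_{ji}$, so $\norm{\sum_{i\leq n}\pm u_i}\geq2^{-k}n/\norm S$ for all choices of signs. Type $r$ would give $n^{1/r'}\leq C2^k$ for all $k$. Thus no dilation has nontrivial type.
\end{example}

The table records whether a property of $X$ can always be passed to a dilation, under each hypothesis on $\mu$. We have not decided the entries marked with a question mark.

\begin{center}
\small
\begin{tabular}{lccc}
\hline
Property of $X$ & No hypothesis & Dilation with (L) & Finitely generated\\
\hline
No copy of $\ell_1$ & No & Yes & Yes\\
No copy of $c_0$ & ? & Yes & Yes\\
Reflexive & No & Yes & Yes\\
Superreflexive & No & No & Yes\\
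Hilbertian & No & No & Yes\\
Cotype $q<\infty$ & ? & ? & Yes\\
Type $p>1$ & No & No & No\\
UMD & No & No & No\\
\hline
\end{tabular}
\end{center}

\end{document}
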